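\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ai}{Ai}

\title{The cylindric Plancherel measure at fixed size\\ and the speed of convergence at its edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Betea and Bouttier proved that the first row of the cylindric Plancherel measure converges in law to a finite-temperature Tracy--Widom distribution. We strengthen their theorem in three ways. First, we remove the poissonization. For a uniform pair of skew standard tableaux of the same shape, with $k$ cells and outer size $n$, the first row has Gumbel, finite-temperature Tracy--Widom or Tracy--Widom GUE fluctuations according as $k/n^{5/6}$ tends to zero, a positive constant or infinity. Second, we find the exact order $n^{-1/6}$ of the error, uniformly from the crossover down to zero temperature. Third, we obtain convergence in total variation for polynomially many rows. The main step is an equivalence of ensembles at the edge, valid for all $0\le k\le n$.
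\end{abstract}

\section{Introduction}\label{sec:intro}

Two classical theorems describe the largest part $\lambda_1$ of a random partition of $n$. Under the uniform measure it has Gumbel fluctuations of order $n^{1/2}$~\cite{EL}. Under the Plancherel measure it has Tracy--Widom GUE fluctuations of order $n^{1/6}$~\cite{BDJ}. Borodin's periodic Schur process~\cite{Bor} contains a model that connects the two, at the cost of making the size random. This is the \emph{cylindric Plancherel measure} on pairs of partitions $\lambda\supset\mu$,
\begin{equation}\label{eq:P}
\PP_{u,L}(\lambda,\mu):=\frac{u^{|\mu|}}{Z(u,L)}\left(\frac{((1-u)L)^{|\lambda/\mu|}\dim(\lambda/\mu)}{|\lambda/\mu|!}\right)^2,\qquad Z(u,L)=\frac{e^{(1-u)L^2}}{(u;u)_\infty}.
\end{equation}
Here $0\le u<1$, $L\ge0$, $(u;u)_\infty=\prod_{j\ge1}(1-u^j)$, and $\dim(\lambda/\mu)$ counts the standard tableaux of shape $\lambda/\mu$.

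The main theorem of Betea and Bouttier~\cite[Theorem~1.1]{BB} concerns the limit $u\to1$ with $(1-u)L^{1/3}\to\alpha\in(0,\infty]$. It says that $\PP_{u,L}(\lambda_1\le 2L+xL^{1/3})$ tends to
\[
F_\alpha(x):=\det(1-M_\alpha)_{L^2(x,\infty)},\qquad M_\alpha(z,z'):=\int_\R\frac{\Ai(z+v)\Ai(z'+v)}{1+e^{-\alpha v}}\,dv .
\]
This distribution was introduced by Johansson~\cite{Joh07} and tends to the Tracy--Widom GUE law as $\alpha\to\infty$. We denote by $\mathfrak a_1>\mathfrak a_2>\cdots$ the points of the determinantal process with kernel $M_\alpha$.

The model that contains the two classical measures themselves is
\[
\QQ_{n,k}(\lambda,\mu)\ \propto\ \dim(\lambda/\mu)^2,\qquad |\lambda|=n,\quad|\lambda/\mu|=k .
\]
It is the law of the shape of a uniform pair of skew standard tableaux of equal shape, and it arises from \eqref{eq:P} by conditioning on both sizes. The partition $\lambda$ is uniform for $k=0$ and Plancherel distributed for $k=n$. Our main result covers both $\QQ_{n,k}$ and $\PP_{u,L}$.

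\begin{thm}\label{thm:main}
Fix $\epsilon>0$. Let $(\Prob,N,\alpha)$ be either
\[
\left(\QQ_{n,k},\ \sqrt n,\ k/n^{5/6}\right)\qquad\text{or}\qquad\left(\PP_{u,L},\ L,\ (1-u)L^{1/3}\right),
\]
and assume that $N\ge2$ and $\alpha\ge\epsilon$. Then
\begin{equation}\label{eq:kol}
\sup_{x\in\R}\left|\Prob\left(\frac{\lambda_1-2N}{N^{1/3}}\le x\right)-F_\alpha(x)\right|\le CN^{-1/3},
\end{equation}
and the left-hand side is at least $cN^{-1/3}$. Moreover, let $U_1,U_2,\ldots$ be uniform on $[0,1]$, independent of each other and of $\lambda$. For every $\ell\ge1$, the total variation distance between laws satisfies
\begin{equation}\label{eq:tv}
\dTV\left(\left(\frac{\lambda_i-i+U_i-2N}{N^{1/3}}\right)_{i\le\ell},\ (\mathfrak a_i)_{i\le\ell}\right)\le C(\ell+\ln N)^{100}N^{-1/3}.
\end{equation}
The constants $c,C>0$ depend only on $\epsilon$.
\end{thm}

The $U_i$ only spread the lattice points over their cells, so \eqref{eq:tv} is a local limit theorem. To pass from one ensemble to the other, we say that $(u,L)$ is \emph{matched} to $(n,k)$ if $|\lambda/\mu|$ and $|\lambda|$ have means $k$ and $n$ under $\PP_{u,L}$. Explicitly,
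\begin{equation}\label{eq:match}
k=(1-u)L^2,\qquad n=L^2+\cE(u),\qquad \cE(u):=\sum_{j\ge1}\frac{ju^j}{1-u^j}.
\end{equation}
There is exactly one matched pair, because $k/(1-u)+\cE(u)$ increases from $k$ to $\infty$.

\begin{thm}\label{thm:equiv}
Let $n\ge2$, $0\le k\le n$ and $\ell\ge1$, and let $(u,L)$ be matched to $(n,k)$. The laws of $(\lambda_1,\ldots,\lambda_\ell)$ under $\QQ_{n,k}$ and $\PP_{u,L}$ are at total variation distance at most $C(\ell+\ln n)^{100}n^{-1/6}$, where $C$ is absolute.
\end{thm}

The exponent $1/6$ has a simple heuristic explanation. Releasing the sizes moves the edge by an almost centered amount of order roughly $(1-u)^{-1/2}$. The intrinsic fluctuations have order $\sigma=\max((1-u)^{-1},n^{1/6})$, the larger of the thermal and the Tracy--Widom scales. The effect on the law should be the square of the ratio. This is largest when the two scales agree, that is for $k\asymp n^{5/6}$, and it is then of order $n^{-1/6}$. On the high temperature side of this crossover we obtain the fixed-size version of~\cite[Theorem~1.2]{BB}.

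\begin{thm}\label{thm:gum}
Let $n\ge2$ and $0\le k<n$, and let $(e^{-r},L)$ be matched to $(n,k)$. With $I_0$ the modified Bessel function and $C$ an absolute constant,
\[
\sup_{x\in\R}\left|\QQ_{n,k}\left(r\lambda_1-\ln\frac{I_0(2Lr)}{r}\le x\right)-e^{-e^{-x}}\right|\le C\left(\frac{k}{n^{5/6}}+\frac{(\ln n)^{100}}{n^{1/6}}\right).
\]
\end{thm}

Since~\cite{BB}, edge limits have been obtained for other periodic Schur measures~\cite{BO,BBW}, with applications to KPZ models~\cite{IMS}. Recently Dimitrov, Sarieddine, Yang and Zhou~\cite{DSYZ} proved the convergence of cylindric partitions to a periodic Airy line ensemble. For the measure \eqref{eq:P} one also knows integrable equations~\cite{CR} and large deviations at fixed $u$~\cite{DLM,CMR}. To our knowledge, the edge limit theorems in this literature are statements of weak convergence for models of random size, and the edge of $\QQ_{n,k}$ has been studied only at the two endpoints. For $k=0$, comparisons like Theorem~\ref{thm:equiv} go back to Fristedt~\cite{Fri}. For $k=n$, Baik and Jenkins~\cite{BJ} obtained the error $O(n^{-1/6}\sqrt{\ln n})$ at fixed $x$, and Bornemann~\cite{Born} obtained a full expansion under a hypothesis on complex zeros; see also~\cite{Xia} for recent work on this law. We claim no novelty for the first row at these endpoints.

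The usual de-poissonization at the edge~\cite{Joh98,BDJ,BOO} uses monotonicity in $n$, and we know of no such property for $\QQ_{n,k}$. We use Cauchy's formula instead, as in~\cite{JS,Born} and in the bulk analysis of~\cite{BOO}. The difficulty is to bound probabilities at complex $u$ and $L$. We first reduce to correlation functions of moderate order. In Borodin's formula for them we then recognize the squared $L^2$ norm of an integer-valued function on the circle. Such a function cannot be a pure sinusoid, and this fact supplies the decay that we need.

\paragraph{Outline.} Section~\ref{sec:warm} sets up the conditioning. Section~\ref{sec:corr} recalls two formulas for the correlation functions and bounds them at complex temperature. Section~\ref{sec:pois} treats $\PP_{u,L}$, and Section~\ref{sec:fixed} treats $\QQ_{n,k}$ and proves the three theorems. Section~\ref{sec:concl} lists some open points. The appendices contain estimates on the Bessel kernel and a perturbation bound for determinantal processes.

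\paragraph{Conventions.} We write $u=e^{-r}$ and $q=1-u$, with $r=\infty$ if $u=0$. Expectations are written $\PP_{u,L}[F]$ and $\QQ_{n,k}[F]$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. The constants $c,C>0$ may change from line to line. They are absolute, except that they depend on $\epsilon$ when $\alpha\ge\epsilon$ is assumed. We write $a\asymp b$ for $cb\le a\le Cb$. In proving upper bounds we take $n$ and $N$ large, as we may.

\section{Warm-up: conditioning on the sizes}\label{sec:warm}

Let $(u,L)$ be matched to $(n,k)$. If $\varsigma(j)$ is the sum of the divisors of $j$, then $\cE(u)=\sum_j\varsigma(j)u^j$ and $-\ln(u;u)_\infty=\sum_j\varsigma(j)u^j/j$. From $\varsigma(j)\ge j$ and $\sum_{j\le x}\varsigma(j)\le x^2$ we get
\begin{equation}\label{eq:div}
\sum_{j\ge1}j^{i-1}\varsigma(j)u^j\asymp uq^{-i-1}\qquad(i=1,2,3).
\end{equation}
Consequently
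\begin{equation}\label{eq:sizes}
0\le n-L^2\le Cq^{-2},\qquad qn\asymp k+q^{-1},\qquad q\ge cn^{-1/2}.
\end{equation}

If $F$ grows at most polynomially in $|\lambda|$, the series $\PP_{u',L'}[F]$ is holomorphic for $|u'|<1$ and $L'\in\C$. For $\theta,\psi\in[-\pi,\pi]$ set
\[
\hat u:=ue^{\im\theta},\qquad\hat L:=\frac{qLe^{\im\psi/2}}{1-\hat u},\qquad\varphi:=\frac{Z(\hat u,\hat L)}{Z(u,L)}e^{-\im(n-k)\theta-\im k\psi}.
\]
Passing from $(u,L)$ to $(\hat u,\hat L)$ multiplies the unnormalized weight by $e^{\im\theta|\mu|+\im\psi|\lambda/\mu|}$. With $\mathsf p:=\PP_{u,L}(|\lambda|=n,\,|\lambda/\mu|=k)$, Fourier inversion gives
\begin{equation}\label{eq:inv}
\QQ_{n,k}[F]=\big\langle\PP_{\hat u,\hat L}[F]\big\rangle,\qquad\langle g\rangle:=\frac1{4\pi^2\mathsf p}\iint\varphi\,g\,d\theta\,d\psi .
\end{equation}
We measure the distance to the saddle point $\theta=\psi=0$ by $R\ge0$, where
\[
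R^2:=k\psi^2+qn\bar w^2,\qquad w:=\frac{2\sqrt u\,|\sin(\theta/2)|}{q},\qquad\bar w:=\min(1,w).
\]

\begin{lem}\label{lem:saddle}
The following estimates hold.
\begin{enumerate}
\item[(i)] $|\varphi|\le e^{-cR^2}$, $\mathsf p\ge n^{-2}$, and $\iint|\varphi|(1+R^3)\,d\theta\,d\psi\le C\mathsf p$.
\item[(ii)] $|\hat L-L|\le2Rq^{-1/2}$. If $w\le1$, then $|\hat u-u|\le CqRn^{-1/4}$.
\item[(iii)] $\langle1\rangle=1$ and $|\langle\hat L-L\rangle|\le Cq^{-1}n^{-1/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $1-\hat u=q(1+\delta)$. Then $|\delta|=\sqrt u\,w$ and $|1+\delta|^2=1+w^2$, so $|\delta/(1+\delta)|\le\bar w$. Hence $|\hat L-L|\le L(|\psi|+\bar w)$. Part (ii) follows from $L^2=k/q\le n$ and $\bar w\le CRn^{-1/4}$.

For (i), we have
\begin{equation}\label{eq:thermal}
\ln\left|\frac{(u;u)_\infty}{(\hat u;\hat u)_\infty}\right|\le-\sum_{j\ge1}u^j(1-\cos j\theta)=-\frac{1+u}{2q}\,\frac{w^2}{1+w^2}\le-\frac{\bar w^2}{4q}.
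\end{equation}
The other factor of $|\varphi|$ is $e^{-k(1-\Re\xi)}$ with $\xi=e^{\im\psi}/(1+\delta)$. Since $2(1-\Re\xi)=|1-\xi|^2+w^2/(1+w^2)$ and $|1-e^{\im\psi}|\le|1-\xi|+\bar w$, we have $1-\Re\xi\ge c(\psi^2+\bar w^2)$. By \eqref{eq:sizes}, $|\varphi|\le e^{-cR^2}$.

Put $V:=un/q\le Cn^{3/2}$. Then $qnw^2\asymp V\theta^2$, and $R^2\ge c\sqrt n$ when $w\ge1$. So the integral in (i) is at most $C((1+k)(1+V))^{-1/2}$, and it remains to bound $\mathsf p$ below by a constant multiple of this quantity. The variable $|\lambda/\mu|$ is Poisson with mean $k$, so it equals $k$ with probability at least $c(1+k)^{-1/2}$. Given this event, $|\mu|$ is compound Poisson, with jumps of size $j$ at rate $(k+\varsigma(j))u^j/j$. Its mean is $m:=n-k$, and by \eqref{eq:div} its first three cumulants are of orders $un$, $V$ and $V/q$. Its characteristic function has modulus at most $(1+w^2)^{-k/2}e^{-\bar w^2/(4q)}\le e^{-cqn\bar w^2}$.

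If $m\to\infty$, the normalized third cumulant is $O((mq)^{-1/2})$ and tends to zero, because $mq\ge c\min(m,\sqrt n)$. The normalized characteristic function then tends to the Gaussian one. Fourier inversion and dominated convergence show that the conditional probability of $|\mu|=m$ is at least $cV^{-1/2}$ once $m$ exceeds some $m_0$. If $1\le m\le m_0$, the total jump rate is at most $m$ and the rate of unit jumps is $(k+1)u\asymp m$, so this probability is at least $c$. For $m=0$ it is $1$. This proves (i).

For (iii), apply \eqref{eq:inv} to $F=1$ and to $F=|\lambda|$. This gives $\langle1\rangle=1$ and $\langle\hat L^2+\cE(\hat u)\rangle=n=L^2+\cE(u)$, whence
\[
2L\langle\hat L-L\rangle=-\langle\cE(\hat u)-\cE(u)\rangle-\langle(\hat L-L)^2\rangle .
\]
By \eqref{eq:div}, $|\cE(\hat u)-\cE(u)|\le Cq^{-2}\bar w$. The right-hand side is therefore $O(q^{-2}n^{-1/4}+q^{-1})$. This suffices if $L\ge1/q$, as then $L\asymp\sqrt n$. If $L<1/q$, then $q\asymp n^{-1/2}$ and (iii) follows directly from (i) and (ii).
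\end{proof}

\section{Correlation functions at complex temperature}\label{sec:corr}

Let $\Z':=\Z+\frac12$ and $\mathfrak S(\lambda):=\{\lambda_i-i+\frac12:i\ge1\}$. For an integer $s$ put $X_s:=\mathfrak S(\lambda)\cap(s,\infty)$, which is empty exactly when $\lambda_1\le s$. For finite $Y\subset\Z'$ put $\varrho_{u,L}(Y):=\PP_{u,L}(Y\subset\mathfrak S(\lambda))$. We use two known formulas for $\varrho_{u,L}$.

\paragraph{The determinantal form.} Let $t>0$ and let $\chi$ be an independent random integer with $\Prob(\chi=i)\propto t^iu^{i^2/2}$. Then $\mathfrak S(\lambda)+\chi$ is determinantal with kernel
\[
(a,a')\longmapsto\sum_{b\in\Z'}\frac{J_{a+b}(2L)J_{a'+b}(2L)}{1+t^{-1}u^b},
\]
where $J$ denotes Bessel functions; see~\cite[Theorem~A]{Bor} and~\cite[Section~5]{BB}. We restrict this kernel to $\ell^2(\Z'_{>s})$ and write it, for $t=e^{\im\phi}$, as
\[
K_\phi:=\sum_{b\in\Z'}f_\phi(b)\,\bv_b\bv_b^{\mathsf T},\qquad f_\phi(b):=\frac1{1+e^{-\im\phi}u^b},\qquad\bv_b:=(J_{a+b}(2L))_{a>s}.
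\]
The shift $\chi$ is removed by taking the constant term in $t$, a device used for trapped fermions in~\cite{LW}. For $Y\subset\Z'_{>s}$ this gives
\begin{equation}\label{eq:det}
\varrho_{u,L}(Y)=\int_{-\pi}^\pi\Theta(\phi)\det\big(K_\phi(a,a')\big)_{a,a'\in Y}\frac{d\phi}{2\pi},\qquad\Theta(\phi):=\sum_{j\in\Z}u^{j^2/2}e^{\im j\phi}.
\end{equation}
By analytic continuation in $(u^{1/2},L)$, this holds for complex parameters too.

From now on $\chi$ has parameter $t=1$. For real parameters, $\Theta$ is even with average $1$, and Poisson summation gives
\begin{equation}\label{eq:theta}
0\le\Theta(\phi)\le Cq^{-1/2}e^{-c\phi^2/q}\qquad(|\phi|\le\pi).
\end{equation}
We also have $0\le K_0\le1$, and we put $T:=\tr K_0$. For the determinantal process $X$ with kernel $K_0$, the means of $2^{-|X|}$ and $\binom{|X|}j$ are $\det(1-K_0/2)\le e^{-T/2}$ and $\tr\wedge^jK_0\le T^j/j!$. Since $\Prob(\chi=0)=1/\Theta(0)$, it follows that
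\begin{equation}\label{eq:tails}
\PP_{u,L}(|X_s|<\ell)\le Cq^{-1/2}2^\ell e^{-T/2},\qquad\PP_{u,L}\left[\binom{|X_s|}{j}\right]\le Cq^{-1/2}\frac{T^j}{j!}.
\end{equation}

\paragraph{The product form.} For $Y=\{a_1,\ldots,a_d\}$ we have
\begin{equation}\label{eq:prod}
\varrho_{u,L}(Y)=\oint\prod_{i=1}^{2d}\frac{d\zeta_i}{2\pi\im\zeta_i}\ \prod_{i=1}^d\left(\frac{\zeta_{2i}}{\zeta_{2i-1}}\right)^{a_i+\frac12}\prod_{i<i'}\left(1-\frac{\zeta_{i'}}{\zeta_i}\right)^{(-1)^{i+i'}}e^{\Phi},
\end{equation}
where
\[
\Phi:=L(p_1-p_{-1})-\sum_{j\ge1}\frac{u^j}{1-u^j}\,\frac{p_jp_{-j}}{j},\qquad p_j:=\sum_{i=1}^{2d}(-1)^{i-1}\zeta_i^j,
\]
and the contours are circles with $|\zeta_1|>\cdots>|\zeta_{2d}|>|u\zeta_1|$. This is~\cite[Corollary~2.8]{Bor} in the form derived in~\cite[Section~4]{BB}, after expanding the logarithm of each factor $\prod_{j\ge1}(1-u^j\zeta_i/\zeta_{i'})$ of the theta functions. It also extends analytically to complex parameters.

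\paragraph{A priori bounds.} The parameter $L$ enters $\Phi$ only through $p_{\pm1}$. The next lemma shows that the higher power sums control $p_1$.

\begin{lem}\label{lem:step}
If $1\le d\le D$ and all the $\zeta_i$ lie on the unit circle, then
\[
\Sigma:=\sum_{j\ge2}\frac{|p_j|^2}{j^2}\ge cD^{-5}\left(|p_1|+|p_1|^2\right).
\]
\end{lem}

\begin{proof}
Let $H$ be an integer-valued step function on $\R/2\pi\Z$ with derivative $\sum_i(-1)^{i-1}\delta_{\arg\zeta_i}$. Its Fourier coefficients of index $\pm j\ne0$ have modulus $|p_j|/(2\pi j)$. Write $H=H_0+H_1+H_2$, where $H_0$ is the mean and $H_1$ is the first harmonic, a sinusoid of amplitude $|p_1|/\pi$. The mean squares of $H_1$ and $H_2$ are $|p_1|^2/(2\pi^2)$ and $\Sigma/(2\pi^2)$.

The function $H$ is constant on some arc of length $\pi/D$. On that arc, the squared $L^2$ distance from a sinusoid of amplitude $1$ to the constants is at least $cD^{-5}$, as one sees by separating the even and odd parts about the midpoint. Hence $\Sigma\ge cD^{-5}|p_1|^2$.

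Let $H_*$ be an integer nearest to $H_0$. As $H$ is integer-valued, $|H-H_*|\le|H-H_*|^2\le4|H-H_0|^2$. The first Fourier coefficient of $H$ is bounded by the mean of $|H-H_*|$. Therefore $|p_1|\le C(|p_1|^2+\Sigma)\le CD^5\Sigma$.
\end{proof}

For complex $u',L'$ define
\[
S_D(u',L'):=\sum_{Y\subset\Z'_{>0},\ |Y|\le D}2^{|Y|}\,|\varrho_{u',L'}(Y)|.
\]

\begin{prop}\label{prop:apriori}
Let $1\le D\le n$, $|L'|\le n$ and $q':=1-|u'|\ge1/n$, and put $\nu_j:=\Re\frac1{1-u'^j}>0$. Then $S_D(u',L')\le n^{CD^2}e^B$, where one may take
\begin{enumerate}
\item[(a)] $B=(\Im L')^2/\nu_1$ in all cases;
\item[(b)] $B=(\Im L')^2/\nu_1-cD^{-5}q'(\Im L')^2$ if $|1-u'|\le2q'$;
\item[(c)] $B=0$ if $|1-u'|\le2q'$ and $|\Im L'|\le cD^{-5}/q'$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $|\zeta_i|=\exp(-in^{-6})$ for $i=1,\ldots,2d$ in \eqref{eq:prod}. The product over $i<i'$ has modulus at most $(2n^6)^{2D^2}$, and the sum over each $a_i>0$ costs a factor at most $n^6$. Replacing every $\zeta_i$ by $\zeta_i/|\zeta_i|$ changes $\Phi$ by $O(1)$. Indeed, with $\tau=2Dn^{-6}$, it changes $p_{\pm1}$ by $O(D\tau)$ and $p_jp_{-j}$ by $O(D^2j\tau e^{2j\tau})$, for a total of $O(nD\tau+D^2\tau/q'^2)$.

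It remains to bound $\Re\Phi$ on the unit torus. There $p_{-j}=\bar p_j$ and $|p_j|\le2D$, while $\Re\frac{u'^j}{1-u'^j}=\nu_j-1\ge-|u'|^j$. Thus
\[
\Re\Phi\le2|\Im L'||p_1|-\sum_{j\le1/q'}\nu_j\frac{|p_j|^2}{j}+CD^2\ln n .
\]
Keeping only the term $j=1$ and maximizing over $|p_1|$ gives (a). If $|1-u'|\le2q'$ and $j\le1/q'$, then
\[
\nu_j\ge\frac{1-|u'|^j}{j^2|1-u'|^2}\ge\frac1{8jq'}.
\]
Moreover $\sum_{j>1/q'}|p_j|^2/j^2\le CD^2q'$. So Lemma~\ref{lem:step} yields
\[
\Re\Phi\le2|\Im L'||p_1|-\nu_1|p_1|^2-\frac{c}{D^5q'}\left(|p_1|+|p_1|^2\right)+CD^2\ln n .
\]
The new linear term gives (c). The new quadratic term gives (b), since $\nu_1\le1/q'$.
\end{proof}

\begin{cor}\label{cor:minor}
In the setting of Section~\ref{sec:warm}, for $1\le D\le n$,
\[
|\varphi|\,S_D(\hat u,\hat L)\le n^{CD^2}\exp\left(-cD^{-5}\min(R^2,n^{1/3})\right).
\]
\end{cor}

\begin{proof}
Here $q'=q$ and $|\hat L|\le L$. Separating real and imaginary parts, one checks that
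\[
\Re\big((1-\hat u)\hat L^2\big)+\frac{(\Im\hat L)^2}{\nu_1}=\frac{\big(\Re((1-\hat u)\hat L)\big)^2}{1-\Re\hat u}=\frac{k\cos^2(\psi/2)}{1+qw^2/2}.
\]
Together with \eqref{eq:thermal}, this gives
\[
|\varphi|\,e^{(\Im\hat L)^2/\nu_1}\le\exp\left(-c\left(k\psi^2+(kq+q^{-1})\bar w^2\right)\right).
\]
If $w\ge1$ we use (a), together with $kq+q^{-1}\ge c(q^2n+q^{-1})\ge cn^{1/3}$. If $w\le1$, then $|1-\hat u|\le2q$ and we use (b). By \eqref{eq:sizes} it is enough to prove
\[
kw^2\le C\left(k\psi^2+kqw^2+q(\Im\hat L)^2\right).
\]
This is clear for $q\ge1/2$. For $q<1/2$ we have $\sin^2(\theta/2)\le1/8$, so that
\[
\left|\Im\frac q{1-\hat u}\right|=\frac{\sqrt u\,w\cos(\theta/2)}{1+w^2}\ge cw .
\]
Hence $cLw\le|\Im\hat L|+L|\psi|$. Squaring and using $qL^2=k$ finishes the proof.
\end{proof}

\section{Edge behavior at random size}\label{sec:pois}

We state the result for $\PP_{u,L}$ with some freedom in $N$ and $\alpha$, which will be needed for matched parameters.

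\begin{prop}\label{prop:pois}
Fix $\epsilon>0$. Let $N$ be large, put $\sigma:=N^{1/3}$, and assume that
\begin{equation}\label{eq:hyp}
\alpha\ge\epsilon,\qquad|L-N|\le1,\qquad|\sigma/\alpha-1/q|\le1 .
\end{equation}
Then \eqref{eq:kol} and \eqref{eq:tv} hold for $\Prob=\PP_{u,L}$. Moreover, for every integer $s\ge2N-N^{1/50}\sigma$,
\begin{equation}\label{eq:second}
\left|\partial_L^2\,\PP_{u,L}(\lambda_1\le s)\right|\le C\sigma^{-2}.
\end{equation}
\end{prop}

\begin{prop}\label{prop:gum}
Assume that $r\le1$ and $Lr^3\le1$, and put $\eta:=r\sqrt{1+Lr}$. Then
\[
\sup_{x\in\R}\left|\PP_{u,L}\left(r\lambda_1-\ln\frac{I_0(2Lr)}r\le x\right)-e^{-e^{-x}}\right|\le C\left(\eta+\sqrt r\,\ln(2/r)\right).
\]
\end{prop}

\paragraph{Proof of Proposition~\ref{prop:pois}.}
For $x\ge-N^{1/50}$ set
\begin{equation}\label{eq:scal}
s:=\lfloor2N+x\sigma\rfloor,\qquad y:=1+\max(0,-x),\qquad\beta:=\frac{\min(1,\epsilon/4)}{y},\qquad\kappa:=\frac\beta\sigma .
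\end{equation}
By \eqref{eq:hyp} we have $q\sigma\ge\epsilon/2$, so $\kappa\le q/2\le r/2$. Lemma~\ref{lem:bessel} gives $T\ge cy^{3/2}-C$. At any complex $L'$ with $|L'-L|\le c\sigma y^{-1/2}$, it also gives
\[
\|\bv_b\|^2\le Cy^{1/2}\sigma^{-1}e^{-\kappa b}.
\]
As $f_0(b)\le\min(1,e^{2\kappa b})$, we get $\|K_0(L')\|_1\le Cy^{3/2}$ on this disc. By the Schwarz lemma,
\begin{equation}\label{eq:schwarz}
\|K_0(L')-K_0(L)\|_1\le1\qquad\text{for }|L'-L|\le c\sigma y^{-2}.
\end{equation}

For $|\phi|\le\pi/2$, the first two $\phi$-derivatives of $f_\phi(b)$ are $O(u^{|b|})$. For all $\phi$ we have $|f_\phi(b)-f_0(b)|\le2u^{|b|}/(1-u^{|b|})$. Let $g(\phi)$ be $1$ for $|\phi|\le\pi/2$ and $\ln(2/q)$ otherwise. Summing over $b$ gives, on the same disc,
\begin{equation}\label{eq:ephi}
\|K_\phi-K_0\|_1\le e_\phi,\qquad\|K_\phi+K_{-\phi}-2K_0\|_1\le|\phi|e_\phi,\qquad e_\phi:=\frac{Cy^{1/2}}{q\sigma}|\phi|g(\phi).
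\end{equation}
We have $e_\phi^2\le Cy\sigma^{-1}(\ln N)^2\phi^2/q=o(\phi^2/q)$. So \eqref{eq:theta} implies
\begin{equation}\label{eq:mom}
\int_{-\pi}^\pi\Theta(\phi)\,g(\phi)^2e^{6e_\phi^2}\phi^{2i}\,d\phi\le Cq^i\qquad(i=0,1).
\end{equation}

Let $A$ be the indicator of the empty configuration and $\Gamma:=e^{-T/2}$. Alternatively, let $A$ be any function of configurations with values in $[0,1]$ and $\Gamma:=1$. In the notation of Appendix~\ref{sec:pert}, formula \eqref{eq:det} gives
\[
\PP_{u,L}[A(X_s)]=\int_{-\pi}^\pi\Theta(\phi)\,\omega_{K_\phi}(A)\,\frac{d\phi}{2\pi}.
\]
In the first case, Lemma~\ref{lem:pert} and \eqref{eq:schwarz}--\eqref{eq:mom} show that $|\PP_{u,L'}(\lambda_1\le s)|\le Ce^{-T/2}$ for $|L'-L|\le c\sigma y^{-2}$. Cauchy's estimate proves \eqref{eq:second}, since $y^4e^{-T/2}\le C$.

In both cases we now insert the expansion \eqref{eq:taylor} with $E=K_\phi-K_0$. As $\Theta$ is even, the linear term only involves $K_\phi+K_{-\phi}-2K_0$. Thus
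\[
\left|\PP_{u,L}[A(X_s)]-\omega_{K_0}(A)\right|\le C\Gamma q\left(\frac{y^{1/2}}{q\sigma}+\frac y{q^2\sigma^2}\right)\le\frac{C\Gamma y}\sigma .
\]

To compare with $M_\alpha$, \emph{spread} a configuration by replacing each particle $s+i-\frac12$ with an independent uniform point of $(x+(i-1)/\sigma,\,x+i/\sigma]$. This turns the process with kernel $K_0$ into the determinantal process on $(x,\infty)$ with kernel
\begin{equation}\label{eq:Kt}
\tilde K(z,z'):=\sigma K_0(a(z),a(z')),\qquad a(z):=s+\lceil\sigma(z-x)\rceil-\tfrac12 .
\end{equation}
We have $0\le\tilde K\le1$ and $\tr\tilde K=T$. By Lemma~\ref{lem:airy}, $\|\tilde K-M_\alpha\|_1\le Cy^7/\sigma\le1$. Given an event $\mathcal B$, let $A(X)$ be the probability that spreading $X$ produces a configuration in $\mathcal B$. Applying \eqref{eq:taylor} at $\tilde K$, we find
\begin{equation}\label{eq:final}
\left|\PP_{u,L}[A(X_s)]-\Prob\big(\{\mathfrak a_i\}\cap(x,\infty)\in\mathcal B\big)\right|\le C\Gamma y^7/\sigma .
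\end{equation}

For $\mathcal B=\{\emptyset\}$ we have $\Gamma y^7\le C$, which proves \eqref{eq:kol} in the range $x\ge-N^{1/50}$. At $x=-N^{1/50}$ both distribution functions are $O(1/\sigma)$, by \eqref{eq:tails} and \eqref{eq:final}. Monotonicity covers smaller $x$.

For \eqref{eq:tv} we may assume $\ell+\ln N\le N^{1/300}$, since the bound is otherwise trivial. Choose $x$ within distance $1$ of $-(\ell+\ln N)$ such that $2N+x\sigma\in\Z$. Spreading $X_s$ then produces those points $(\lambda_i-i+U_i-2N)/\sigma$ that exceed $x$. By \eqref{eq:tails} there are at least $\ell$ of them with probability $1-O(1/N)$. So \eqref{eq:final} with $\Gamma=1$ gives \eqref{eq:tv}. \qed

\paragraph{Proof of Proposition~\ref{prop:gum}.}
Let $t_i\in[0,1]$ be the eigenvalues of $K_0$, so that $\Prob(\lambda_1+\chi\le s)=\prod_i(1-t_i)$. Telescoping gives
\[
0\le e^{-T}-\prod_i(1-t_i)\le e^{1-T}\tr K_0^2 .
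\]
Let $h=h(r)$ be as in Lemma~\ref{lem:h}. If $h\le c/\eta$, that lemma gives $T\ge h/2$ and
\[
|\Prob(\lambda_1+\chi\le s)-e^{-h}|\le C\eta h^2e^{-h/2}\le C\eta .
\]
At the smallest such $s$ both terms are $O(\eta)$, so the bound $C\eta$ holds for all $s$ by monotonicity. Next, $h=r^{-1}I_0(2Lr)\,e^{-rs+O(r^2+Lr^3)}$ and $r^2+Lr^3=\eta^2$. The Gumbel density is bounded and $r\le\eta$, so the claim holds for $\lambda_1+\chi$ with error $C\eta$. Finally, $r|\chi|\le\sqrt r\ln(2/r)$ with probability $1-O(r)$. \qed

\section{Edge behavior at fixed size}\label{sec:fixed}

In this section $(u,L)$ is matched to $(n,k)$, and
\[
\Lambda:=\ell+\ln n,\qquad D:=\lceil\Lambda^2\rceil,\qquad\sigma:=\max(q^{-1},n^{1/6}).
\]
Note that $q\sigma\ge1$ and $q\sigma^2\ge n^{1/6}$.

\begin{prop}\label{prop:depois}
Assume that $\Lambda\le n^{1/600}$. There is an integer $s\ge0$, equal to $\lfloor2L-\Lambda n^{1/6}\rfloor$ if $r>n^{-1/6}/\Lambda$, with the following properties.
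\begin{enumerate}
\item[(i)] Under both $\PP_{u,L}$ and $\QQ_{n,k}$, the probability that $|X_s|<\ell$ is at most $1/n$.
\item[(ii)] Let $A$ be a function of configurations with values in $[0,1]$, and put $P(L'):=\PP_{u,L'}[A(X_s)]$. Then
\[
\big|\QQ_{n,k}[A(X_s)]-P(L)\big|\le\frac Cq\min\left(\frac{D^{24}}{\sigma^2},\ \max_{[L,L+2]}|P''|\right)+CD^{36}n^{-1/4}.
\]
\end{enumerate}
\end{prop}

\paragraph{Proof that Proposition~\ref{prop:depois} implies Theorem~\ref{thm:equiv}.}
The theorem is trivial if $\Lambda>n^{1/600}$. Otherwise, $(\lambda_1,\ldots,\lambda_\ell)$ is a function of $X_s$ on the event $|X_s|\ge\ell$. By (i) and (ii), the distance is at most $CD^{36}n^{-1/6}$. \qed

\paragraph{Proof that Propositions~\ref{prop:pois} and~\ref{prop:depois} imply Theorem~\ref{thm:main}.}
The upper bounds for $\PP_{u,L}$ are the case $N=L$, $\alpha=qL^{1/3}$ of Proposition~\ref{prop:pois}.

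For $\QQ_{n,k}$ we have $q\ge k/n\ge\epsilon n^{-1/6}$, so $n-L^2=O(n^{1/3})$ by \eqref{eq:sizes}. With $N=\sqrt n$ and $\alpha=k/n^{5/6}$, this gives
\[
N-L=O(n^{-1/6}),\qquad N^{1/3}/\alpha-1/q=(n-L^2)/k=O(n^{-1/2}).
\]
So \eqref{eq:hyp} holds, and \eqref{eq:tv} follows from Proposition~\ref{prop:pois} and Theorem~\ref{thm:equiv}.

For \eqref{eq:kol} it suffices to show that $\QQ_{n,k}(\lambda_1\le s')-\PP_{u,L}(\lambda_1\le s')=O(n^{-1/6})$ uniformly in $s'\in\Z$. We use Proposition~\ref{prop:depois} with $\ell=1$. For $s'<s$ this is part (i). For $s'\ge s$, let $A$ indicate that no particle exceeds $s'$. Apply \eqref{eq:second} at each $L'\in[L,L+2]$, with $(L',qL'^{1/3},\epsilon/2)$ in place of $(N,\alpha,\epsilon)$. This gives $\max|P''|\le Cn^{-1/3}$, and (ii) concludes because $1/q\le Cn^{1/6}$.

For the lower bound, the laws $F_\alpha$ with $\alpha\ge\epsilon$ are tight. Indeed, $1-\tr M_\alpha\le F_\alpha(x)\le e^{-\tr M_\alpha}$ with traces on $(x,\infty)$, and $\frac12\mathbf 1_{v>0}\le(1+e^{-\alpha v})^{-1}\le e^{\epsilon v}$. A fixed interval therefore carries half of the mass of $F_\alpha$. It is covered by $O(N^{1/3})$ intervals on which the discrete distribution function is constant. The continuous function $F_\alpha$ increases by at least $cN^{-1/3}$ on one of them. \qed

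\paragraph{Proof that Proposition~\ref{prop:gum} and Theorem~\ref{thm:equiv} imply Theorem~\ref{thm:gum}.}
We may assume that $k/n^{5/6}$ is small. By \eqref{eq:sizes}, $q\le C(k+\sqrt n)/n$. Hence $rn^{1/6}\le C(kn^{-5/6}+n^{-1/3})\le1$. As $L\le\sqrt n$, we get $Lr^3\le1$ and $\eta\le2rn^{1/6}$. Finally $\sqrt r\ln(2/r)\le rn^{1/6}+n^{-1/6}(\ln n)^2$. \qed

\paragraph{Proof of Proposition~\ref{prop:depois}.}
We use the function $h$ of Lemma~\ref{lem:h} and put $\kappa:=\min(r,n^{-1/6}/\Lambda)$. Then $\kappa\ge1/n$ and $\kappa\sigma\le C$.

\medskip\noindent\emph{Step 1: the choice of $s$.} We claim that $s\ge0$ can be chosen with
\begin{equation}\label{eq:window}
T\ge\tfrac12\Lambda^{5/4},\qquad h(\kappa)\le C\Lambda^{3/2}.
\end{equation}
If $r>n^{-1/6}/\Lambda$, then $L\sim\sqrt n$ by \eqref{eq:sizes}, and Lemma~\ref{lem:bessel} gives both bounds for the stated $s$. Otherwise $\kappa=r$, and we let $s$ be the largest integer with $h(r)\ge\Lambda^{5/4}$. Then $h(r)\le e\Lambda^{5/4}$, and $s\ge0$ because $h(r)\ge c/r$ at $s=0$. Here $Lr^3\le\Lambda^{-3}$ and $\eta\le2\Lambda^{-3/2}$, so Lemma~\ref{lem:h} gives $T\ge h(r)/2$.

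By \eqref{eq:tails} and \eqref{eq:window}, $\PP_{u,L}(|X_s|<\ell)\le n^{-3}$. Since $\mathsf p\ge n^{-2}$, we have $\QQ_{n,k}\le n^2\PP_{u,L}$, and (i) follows.

\medskip\noindent\emph{Step 2: truncation.} By M\"obius inversion, $A(X)=\sum_{Y\subset X}\check A(Y)$ with $|\check A(Y)|\le2^{|Y|}$. Let $A_D$ be this sum restricted to $|Y|\le D$, and put
\[
G(u',L'):=\PP_{u',L'}[A_D(X_s)]=\sum_{Y\subset\Z'_{>s},\ |Y|\le D}\check A(Y)\,\varrho_{u',L'}(Y).
\]
As $|X_s|\le|\lambda|$, the function $G$ is holomorphic, and $|G|\le S_D$. We have $A=A_D$ when $|X|\le D$. For $|X|>D\ge j$ we have $\binom{|X|}j\le\binom{|X|}{D+1}\binom{D+1}j$. Therefore
\[
|A(X)-A_D(X)|\le3^{D+1}\binom{|X|}{D+1}.
\]

Consider real parameters
\begin{equation}\label{eq:real}
u'\in[u,u+q/D],\qquad L'\in[L,L+\sigma/D^6],
\end{equation}
and let $T'$ be the corresponding trace. The number $\kappa':=(1-1/\Lambda)\kappa$ is at most $\ln(1/u')$. Indeed, $u'\le3/4$ if $u\le1/2$, and $\ln(u'/u)\le2q/D\le r/\Lambda$ otherwise. Lemma~\ref{lem:h} and the inequality $I_0(t+t')\le e^{t'}I_0(t)$ give $T'\le Ch(\kappa')$. Jensen's inequality for the probability weights $J_j(2L)^2$ gives $\kappa h(\kappa')\le C(\kappa h(\kappa))^{1-1/\Lambda}$. Since $\kappa^{-1/\Lambda}\le e$, we conclude that $T'\le C\Lambda^{3/2}$. Now \eqref{eq:tails} and $D\ge\Lambda^2$ yield
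\begin{equation}\label{eq:trunc}
\PP_{u',L'}\big[|A-A_D|(X_s)\big]\le n^{-3}\quad\text{on \eqref{eq:real}},\qquad\text{hence}\quad\QQ_{n,k}\big[|A-A_D|(X_s)\big]\le n^{-1}.
\end{equation}
In particular $|G|\le2$ on \eqref{eq:real}.

\medskip\noindent\emph{Step 3: a crude complex bound.} We claim that $|G|\le e^{CD^3}$ on the polydisc $|u'-u|\le q/D$, $|L'-L|\le\sigma/D^6$. There $1-|u'|$ and $|1-u'|$ both lie in $[3q/4,5q/4]$. If $\sigma=1/q$, the claim follows from Proposition~\ref{prop:apriori}(c) and $\ln n\le D$.

Otherwise $r\ge q>n^{-1/6}$. Then $\kappa=n^{-1/6}/\Lambda$ and $\kappa(2L-s)\le2$, and Lemma~\ref{lem:bessel} gives $\|\bv_b\|^2\le Ce^{-\kappa b}$ on the polydisc. Also
\[
|f_\phi(b)|\le\frac{\min(1,|u'|^{-b})}{1-|u'|^{1/2}}\le\frac Cq\min(1,e^{2\kappa b}),\qquad|\Theta(\phi)|\le\frac Cq .
\]
So $\|K_\phi\|_1\le C/(q\kappa)\le n$. The moduli of the principal minors of order $j$ of $K_\phi$ sum to at most $\|K_\phi\|_1^j/j!$. By \eqref{eq:det}, $|G|\le n^{CD}$, which proves the claim.

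\medskip\noindent\emph{Step 4: a sharp complex bound.} Suppose that $f$ is holomorphic in the unit disc with $|f|\le e^B$, and that $|f|\le C_0$ on $[0,1)$, where $B,C_0\ge1$. The two-constants theorem~\cite[Section~4.3]{Ran} gives $|f(z)|\le C_0e^{2B\sqrt{|z|}}$, since the harmonic measure of the circle in the slit disc is at most $\frac4\pi\arctan\sqrt{|z|}$. We apply this first in $u'$, for each real $L'$ in \eqref{eq:real}, and then in $L'$. By Steps 2 and 3,
\begin{equation}\label{eq:bounded}
|G(u',L')|\le C\qquad\text{for }|u'-u|\le qD^{-7},\quad|L'-L|\le\sigma D^{-12}.
\end{equation}

\medskip\noindent\emph{Step 5: the saddle point.} Put $G_j:=\partial_L^jG(u,L)$. By \eqref{eq:bounded}, $|G_j|\le C(D^{12}/\sigma)^j$ for $j\le2$. Define
\[
\Delta:=G(\hat u,\hat L)-G_0-G_1(\hat L-L)-\tfrac12G_2(\hat L-L)^2 .
\]
Suppose first that $R\le D^5$. Then $w<1$, and Lemma~\ref{lem:saddle}(ii) gives $|\hat u-u|\le CqRn^{-1/4}$ and $|\hat L-L|\le2\sigma Rn^{-1/12}$. As $D\le2n^{1/300}$, the point $(\hat u,\hat L)$ lies in the polydisc \eqref{eq:bounded} with its radii halved. Cauchy's estimates give
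\[
|\Delta|\le CD^7Rn^{-1/4}+CD^{36}R^3n^{-1/4}.
\]
Suppose next that $R>D^5$. Since $D^{10}\le n^{1/3}$, Corollary~\ref{cor:minor} and Lemma~\ref{lem:saddle}(i) give $|\varphi\Delta|\le e^{CD^3-cD^5}\le n^{-3}$.

By Lemma~\ref{lem:saddle}(i), these two bounds imply $|\langle\Delta\rangle|\le CD^{36}n^{-1/4}$. The same lemma gives $|G_1\langle\hat L-L\rangle|\le CD^{12}n^{-1/4}$ and $|\langle(\hat L-L)^2\rangle|\le C/q$. From \eqref{eq:inv} and \eqref{eq:trunc} we obtain
\[
\big|\QQ_{n,k}[A(X_s)]-P(L)\big|\le C|G_2|/q+CD^{36}n^{-1/4}.
\]
We already know that $|G_2|\le CD^{24}\sigma^{-2}$. By \eqref{eq:bounded} and \eqref{eq:trunc} we also have
\[
G_2=P(L+2)-2P(L+1)+P(L)+O\left(D^{36}\sigma^{-3}+n^{-3}\right).
\]
The second difference is at most $\max_{[L,L+2]}|P''|$ in modulus, and $q\sigma^3\ge n^{1/3}$. This proves (ii). \qed

\section{Conclusion}\label{sec:concl}

Theorems~\ref{thm:main} and~\ref{thm:gum} determine the fluctuations of the first row of $\QQ_{n,k}$ over the whole range $0\le k\le n$. Among our rates, only that of \eqref{eq:kol} is shown to be sharp. The exponent $100$ was not optimized, and we do not know the largest $\ell$ for which the two ensembles agree. The constant in Theorem~\ref{thm:main} is not claimed to be uniform as $\alpha\to0$.

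Lemma~\ref{lem:step} concerns the part of Borodin's formula that does not depend on the specializations. It may therefore help with other periodic Schur processes, such as the cylindric partitions of~\cite{BO,DSYZ} conditioned on their volume. We have not pursued this.

\appendix

\section{Estimates on the discrete finite-temperature Bessel kernel}\label{sec:bessel}

Parseval's identity for $\sum_jJ_j(2L')z^j=e^{L'(z-1/z)}$ on the circle $|z|=e^{\kappa/2}$ reads
\begin{equation}\label{eq:parseval}
\sum_{j\in\Z}e^{\kappa j}|J_j(2L')|^2=I_0\left(4\sqrt{(\Re L')^2\sinh^2(\kappa/2)+(\Im L')^2\cosh^2(\kappa/2)}\right).
\end{equation}
Recall that $I_0(t)\asymp e^t/\sqrt{1+t}$ for $t\ge0$.

\begin{lem}\label{lem:bessel}
Let $L$ be large, $L^{-1}\le\kappa\le2L^{-1/3}$, and $L'\in\C$ with $|L'-L|\le\sqrt{L\kappa}$. With $\bv_b$ taken at the parameter $L'$,
\[
\sum_je^{\kappa(j-2L)}|J_j(2L')|^2\asymp(L\kappa)^{-1/2},\qquad\|\bv_b\|^2\le C(L\kappa)^{-1/2}e^{\kappa(2L-s-b)}.
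\]
If $d:=2L-s$ satisfies $CL^{1/3}\le d\le L$, then $T\ge c(d^3/L)^{1/2}$ at $(u,L)$, for every $u\in[0,1)$.
\end{lem}

\begin{proof}
The argument of $I_0$ in \eqref{eq:parseval} is $2L\kappa+O(1)$, which gives the first estimate. The second follows because $e^{\kappa(j-s-b)}\ge1$ for $j>s+b$.

For the third, take $L'=L$ and $\kappa=2B/d$, with $B$ a large constant. By the first estimate at $2\kappa$ and at $\kappa/2$, the terms with $|j-2L|>B/\kappa$ make up a fraction at most $Ce^{-B/2}\le1/2$ of the sum. Hence $\sum_{|j-2L|\le d/2}J_j(2L)^2\ge c(d/L)^{1/2}$. As $f_0(b)\ge1/2$ for $b>0$, we have $T\ge\frac12\sum_{j>s}(j-s)J_j(2L)^2$, and the bound follows.
\end{proof}

\begin{lem}\label{lem:h}
For real parameters and $\kappa>0$, we have
\[
h(\kappa):=\sum_be^{\kappa b}\|\bv_b\|^2=\frac{\sum_je^{\kappa(j-s)}J_j(2L)^2}{2\sinh(\kappa/2)}=\frac{e^{-\kappa s}I_0(4L\sinh(\kappa/2))}{2\sinh(\kappa/2)},
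\]
and $T\le h(\kappa)$ if $\kappa\le r$. If $r\le1$ and $Lr^3\le1$, then $h(r)-T$ and $\tr K_0^2$ are both at most $C\eta h(r)^2$, where $\eta=r\sqrt{1+Lr}$.
\end{lem}

\begin{proof}
The formula follows from \eqref{eq:parseval}, and $f_0(b)\le\min(1,e^{rb})\le e^{\kappa b}$ for $\kappa\le r$. The matrix $(J_{a+b}(2L))_{a,b\in\Z'}$ is orthogonal, so $\tr K_0^2\le\sum_bf_0(b)^2\|\bv_b\|^2$. Both $e^{rb}-f_0(b)$ and $f_0(b)^2$ are at most $e^{2rb}$. The two quantities are thus at most $h(2r)$. Finally $h(jr)\asymp\eta^{-1}e^{jr(2L-s)}$ for $j=1,2$.
\end{proof}

\begin{lem}\label{lem:airy}
Under \eqref{eq:hyp} and \eqref{eq:scal}, the kernel \eqref{eq:Kt} satisfies $\|\tilde K-M_\alpha\|_1\le Cy^7/\sigma$ on $L^2(x,\infty)$.
\end{lem}

\begin{proof}
Here $\sigma=N^{1/3}$. With $\zeta=\beta/2+\im t$, define for real $z$
\[
\mathcal J(z):=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{S(\zeta)-z\zeta}\,dt,\qquad S(\zeta):=2L\sinh(\zeta/\sigma)-2N\zeta/\sigma .
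\]
Then $\mathcal J((j-2N)/\sigma)=\sigma J_j(2L)$ for $j\in\Z$. The Airy function is the same integral over $t\in\R$, with $\zeta^3/3$ in place of $S$. On their contours, both $S(\zeta)$ and $\zeta^3/3$ have real part at most $C-c\beta t^2$. For $|t|\le\pi\sigma$ they differ by $O((1+|t|^5)/\sigma)$. Writing $\|f\|_\beta^2:=\int_\R e^{\beta z}|f(z)|^2dz$, Plancherel's theorem gives
\[
\|\mathcal J-\Ai\|_\beta\le Cy^3/\sigma,\qquad\|\mathcal J'\|_\beta+\|\Ai\|_\beta\le Cy .
\]

Put $b(v):=\lfloor\sigma v\rfloor+\frac12$, $\mathcal J_v(z):=\sigma J_{a(z)+b(v)}(2L)$ and $\Ai_v(z):=\Ai(z+v)$. Then
\[
\tilde K=\int_\R f_0(b(v))\,\mathcal J_v\otimes\mathcal J_v\,dv,\qquad M_\alpha=\int_\R\frac{\Ai_v\otimes\Ai_v}{1+e^{-\alpha v}}\,dv .
\]
The number $\mathcal J_v(z)$ is the value of $\mathcal J$ at a point within $2/\sigma$ of $z+v$. It thus differs from $\mathcal J(z+v)$ by at most $\int_{-2/\sigma}^{2/\sigma}|\mathcal J'(z+v+t)|\,dt$. Since $e^{-\beta x}\le e$, we get in $L^2(x,\infty)$
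\begin{equation}\label{eq:cols}
\|\mathcal J_v-\Ai_v\|\le Cy^3\sigma^{-1}e^{-\beta v/2},\qquad\|\mathcal J_v\|+\|\Ai_v\|\le Cy^3e^{-\beta v/2}.
\end{equation}

It remains to compare the Fermi factors. If $W$ is a standard logistic variable, they equal $\Prob(W/r<b(v))$ and $\Prob(W/\alpha<v)$. Given $W$, these two conditions define half-lines in $v$. By \eqref{eq:hyp} and $|1/q-1/r|\le1$, their endpoints differ by at most $(1+2|W|)/\sigma$. Between the endpoints we have $\beta|v|\le1+|W|/2$, because $\kappa\le r/2$ and $\beta\le\alpha/2$. Averaging over $W$ gives the first of the bounds
\[
\int_\R\left|f_0(b(v))-\frac1{1+e^{-\alpha v}}\right|e^{-\beta v}dv\le\frac C\sigma,\qquad\int_\R\frac{e^{-\beta v}\,dv}{1+e^{-\alpha v}}\le\frac2\beta\le Cy .
\]
The second holds since $\beta\le\alpha/2$. Combining them with \eqref{eq:cols} and $\|f\otimes g\|_1=\|f\|\|g\|$ proves the lemma.
\end{proof}

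\section{Complex perturbations of determinantal processes}\label{sec:pert}

Let $\Omega$ be a countable set or an interval, $K$ a trace class operator on $L^2(\Omega)$, and $A$ a measurable function of finite subsets of $\Omega$ with $|A|\le1$. Put $\check A(Y):=\sum_{X\subset Y}(-1)^{|Y\setminus X|}A(X)$ and
\[
\omega_K(A):=\sum_{j\ge0}\tr\big(\check A\cdot\wedge^jK\big),
\]
where $\check A$ acts by multiplication on antisymmetric functions of $j$ variables. The $j$-th term has modulus at most $(2\|K\|_1)^j/j!$, so $\omega_K(A)$ is an entire function of $K$. For countable $\Omega$ it equals $\sum_Y\check A(Y)\det(K(a,a'))_{a,a'\in Y}$. For $0\le K\le1$ it is the mean of $A$ under the determinantal process with kernel $K$.

For Hermitian kernels, the trace norm is known to control the distance between determinantal processes; see e.g.~\cite[Lemma~3.1]{Cai} and the reference given there. We need a version for complex kernels.

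\begin{lem}\label{lem:pert}
Let $0\le K_0\le1$ have finite trace $T$, and let $E$ be trace class. Assume that $|A(X)|\le\tau^{|X|}$ with $\tau\in\{0,1\}$, and put $\Gamma:=e^{-(1-\tau)T/2}$. Then $|\omega_{K_0+E}(A)|\le C\Gamma e^{3\|E\|_1^2}$. Moreover, there is a linear form $\omega'$ with $|\omega'(E)|\le C\Gamma\|E\|_1$ such that
\begin{equation}\label{eq:taylor}
\omega_{K_0+E}(A)=\omega_{K_0}(A)+\omega'(E)+O\left(\Gamma\|E\|_1^2\,e^{3\|E\|_1^2}\right).
\end{equation}
\end{lem}

\begin{proof}
Let $K=K_0+E$. By continuity we may assume that $1-K$ is invertible, and we put $\mathcal L:=K(1-K)^{-1}$. The classical formula for Fredholm minors gives $\omega_K(A)=\det(1-K)\sum_j\tr(A\cdot\wedge^j\mathcal L)$. Write $|\mathcal L|=U\mathcal L$ with $\|U\|\le1$. Since $\|\wedge^j\mathcal L\|_1=\tr\wedge^j|\mathcal L|$, we obtain
\[
|\omega_K(A)|\le|\det(1-K)|\det(1+\tau|\mathcal L|)=|\det(1+WK)|,\qquad W:=\tau U-1 .
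\]
Factor $E=E_1E_2$ with $\|E_1\|_2^2=\|E_2\|_2^2=\|E\|_1$. By cyclicity, $\det(1+WK)=\det\mathcal M$, where
\[
\mathcal M:=\begin{pmatrix}1+K_0^{1/2}WK_0^{1/2}&K_0^{1/2}WE_1\\E_2WK_0^{1/2}&1+E_2WE_1\end{pmatrix}.
\]
The upper left block is $\mathcal M_{11}=\mathcal V^*\operatorname{diag}(1,\tau U)\mathcal V$, where $\mathcal V$ is the isometry $f\mapsto((1-K_0)^{1/2}f,K_0^{1/2}f)$. Hence $\mathcal M_{11}^*\mathcal M_{11}\le1-(1-\tau)K_0$. Using $\|W\|\le2$ in the other three blocks, we find
\[
\tr(\mathcal M^*\mathcal M-1)\le-(1-\tau)T+12\|E\|_1+4\|E\|_1^2 .
\]
The first claim now follows from $|\det\mathcal M|^2\le\exp\tr(\mathcal M^*\mathcal M-1)$.

Let $\omega'$ be the differential of $K\mapsto\omega_K(A)$ at $K_0$. Cauchy's estimates for $z\mapsto\omega_{K_0+zE}(A)$ on $|z|\le1/\|E\|_1$ give the bound on $\omega'$, and also \eqref{eq:taylor} when $\|E\|_1\le1/2$. For larger $E$, \eqref{eq:taylor} follows from the triangle inequality.
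\end{proof}

\begin{thebibliography}{DSYZ26}
\bibitem[BDJ99]{BDJ} J. Baik, P. Deift and K. Johansson, On the distribution of the length of the longest increasing subsequence of random permutations, \emph{J. Amer. Math. Soc.} 12 (1999), 1119--1178.
\bibitem[BJ13]{BJ} J. Baik and R. Jenkins, Limiting distribution of maximal crossing and nesting of Poissonized random matchings, \emph{Ann. Probab.} 41 (2013), 4359--4406.
\bibitem[BB19]{BB} D. Betea and J. Bouttier, The periodic Schur process and free fermions at finite temperature, \emph{Math. Phys. Anal. Geom.} 22 (2019), article 3. arXiv:1807.09022.
\bibitem[BBW24]{BBW} D. Betea, J. Bouttier and H. Walsh, Multicritical Schur measures and higher-order analogues of the Tracy--Widom distribution, \emph{Math. Phys. Anal. Geom.} 27 (2024). arXiv:2307.05303.
\bibitem[BO22]{BO} D. Betea and A. Occelli, Peaks of cylindric plane partitions, \emph{S\'em. Lothar. Combin.} 86B (2022).
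\bibitem[Born23]{Born} F. Bornemann, Asymptotic expansions relating to the distribution of the length of longest increasing subsequences, arXiv:2301.02022.
\bibitem[Bor07]{Bor} A. Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math. J.} 140 (2007), 391--468.
\bibitem[BOO00]{BOO} A. Borodin, A. Okounkov and G. Olshanski, Asymptotics of Plancherel measures for symmetric groups, \emph{J. Amer. Math. Soc.} 13 (2000), 481--515.
\bibitem[CMR26]{CMR} M. Cafasso, M. Mucciconi and G. Ruzza, Multiplicative averages of Plancherel random partitions: elliptic functions, phase transitions, and applications, arXiv:2601.05164.
\bibitem[CR22]{CR} M. Cafasso and G. Ruzza, Integrable equations associated with the finite-temperature deformation of the discrete Bessel point process, arXiv:2207.01421.
\bibitem[Cai25]{Cai} M. Cai, Rates of bulk convergence for ensembles of classical compact groups, arXiv:2508.21274.
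\bibitem[DLM23]{DLM} S. Das, Y. Liao and M. Mucciconi, Large deviations for the $q$-deformed polynuclear growth, arXiv:2307.01179.
\bibitem[DSYZ26]{DSYZ} E. Dimitrov, S. Sarieddine, Z. Yang and Z. Zhou, The periodic Airy line ensembles, arXiv:2610.16611.
\bibitem[EL41]{EL} P. Erd\H{o}s and J. Lehner, The distribution of the number of summands in the partitions of a positive integer, \emph{Duke Math. J.} 8 (1941), 335--345.
\bibitem[Fri93]{Fri} B. Fristedt, The structure of random partitions of large integers, \emph{Trans. Amer. Math. Soc.} 337 (1993), 703--735.
\bibitem[IMS22]{IMS} T. Imamura, M. Mucciconi and T. Sasamoto, Solvable models in the KPZ class: approach through periodic and free boundary Schur measures, arXiv:2204.08420.
\bibitem[JS98]{JS} P. Jacquet and W. Szpankowski, Analytical depoissonization and its applications, \emph{Theoret. Comput. Sci.} 201 (1998), 1--62.
\bibitem[Joh98]{Joh98} K. Johansson, The longest increasing subsequence in a random permutation and a unitary random matrix model, \emph{Math. Res. Lett.} 5 (1998), 63--82.
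\bibitem[Joh07]{Joh07} K. Johansson, From Gumbel to Tracy--Widom, \emph{Probab. Theory Related Fields} 138 (2007), 75--112.
\bibitem[LW20]{LW} K. Liechty and D. Wang, Asymptotics of free fermions in a quadratic well at finite temperature and the Moshe--Neuberger--Shapiro random matrix model, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1072--1098.
\bibitem[Ran95]{Ran} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.
\bibitem[Xia26]{Xia} E. X. W. Xia, On Chen's conjecture for the log-concavity of the longest increasing subsequence distribution, arXiv:2610.18235.
\end{thebibliography}

\end{document}
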